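# Multi-qubit microwave-to-optical transduction with one photon from an emitter in a 2D resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical links between superconducting processors need transducers that are fast and add little noise. Gao, Yin and Li proposed a laser-driven single-photon emitter in an atomically thin resonator, which converts one qubit in 200 ns with a fidelity of about 0.96. Here we show that a modulated Stark bias can replace the continuous laser, and that one spontaneously emitted photon can then carry several qubits. When the bias decays at the decay rate of the emitter, equally spaced vibration amplitudes are mapped onto orthogonal photon wave packets. We solve the model with thermal damping and counter-rotating emitter–phonon terms included. For the rates of the original proposal, ideal processor operations and 15 dB of microwave squeezing, we prove fidelities of at least 0.993, 0.984 and 0.950 for one, two and three qubits on a photon emitted within 40 ns. There are no pump-induced dark counts, and optical loss is a detectable erasure. The transferable dimension grows as the square root of the cooperativity. We prove that no one-photon protocol that loads the resonator once has better scaling.

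## 1 Introduction

Microwave-to-optical transducers would allow superconducting processors in separate refrigerators to exchange quantum states through fibers. Mechanical resonators are among the most developed intermediaries for this task [1–4]. Most transducers need an optical pump, which adds noise as the conversion is made faster.

Single emitters need much less light. Gao, Yin and Li [5] proposed an emitter in a suspended 2D membrane that also forms part of an LC circuit. Their fidelity is limited by scattering of the red-detuned laser, which gives about 0.04 dark counts per conversion. Related proposals use molecules [6] and quantum dots [7]. Recently, Goto et al. [8] predicted a coherent efficiency of 0.32 with a weakly pumped color center. Li et al. [9] removed the pump by using a spin, and predicted Bell pairs with a fidelity of 0.99 at 28.3 kHz. These works assume very different device parameters, but each puts at most one qubit on an optical photon.

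In this paper, we transfer a $d$-level microwave state onto one optical photon using a spinless two-level emitter. The emitter is excited once. While it decays, its Stark coupling to the membrane is modulated at the mechanical frequency, so that the vibration amplitude sets the frequency of the photon. The error due to phonon damping is approximately

$$
\frac{\pi^2}{3}(d^2-1)\frac{\kappa T_s}{C},\qquad C=\frac{g^2}{\kappa\Gamma}. \tag{1}
$$

Here $g$ is the peak coupling, $\kappa$ and $\Gamma$ are the optical and mechanical decay rates, and $T_s$ is the time for which the state is stored.

At the rates of Ref. [5], this scheme is five times faster. It either reduces the one-qubit error about sixfold or carries three qubits at a fidelity of 0.95. Its fidelity for an arriving photon does not depend on the collection efficiency. To our knowledge, it is the first microwave-to-optical transducer with several qubits per photon, and we show that its scaling with $C$ is optimal. In exchange, it needs a GHz bias and conditional displacements of a microwave mode, which should preferably be squeezed.

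Several ingredients are known. A modulated coupling selects one quadrature in back-action-evading measurements [10] and in longitudinal qubit readout [11]. Conditional displacements of a bus mode give controlled phases [12], and squeezing hides the which-path information left in the bus [13]. Stark modulation can shape single photons [14]. Our last step is one-bit teleportation [15]. Sending several qubits on one photon has been proposed for spins in optical cavities [16]. The new elements here are the decay-matched modulation, the resulting transducer with its error bound, and the limit on the dimension.

Section 2 defines the model, and Section 3 discusses the couplings. Section 4 gives the protocol, its fidelity and the limits on speed and dimension. The proofs are in the appendices.

## 2 Model

### 2.1 Scheme

As in Ref. [5], a membrane with a bending mode $b$ of frequency $\omega_m$ hosts a lifetime-limited emitter with excited state $|e\rangle$. A dc-biased gate couples the membrane to an LC circuit. We add a local pair of electrodes that controls the emitter–phonon coupling $g_{om}(t)$.

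The input is a state $\sum_j c_j|j\rangle$ of a register in the superconducting processor, with $j=-\frac{d-1}{2},\dots,\frac{d-1}{2}$. A microwave photon is transduced by first absorbing it into this register. The processor can squeeze the LC mode, displace it by an amount proportional to $j$, and measure the register. We treat these operations and the optical $\pi$ pulse as ideal and instantaneous.

### 2.2 Hamiltonian

Write $b=(X+iP)/\sqrt2$. In the rotating frame, with the LC circuit decoupled, the interaction is

$$
H_I=\hbar g_{om}(t)\,Q(t)\,|e\rangle\langle e|,\qquad Q(t)=\sqrt2\,[X(t)\cos\omega_mt+P(t)\sin\omega_mt]. \tag{2}
$$

We work in the interaction picture of the damped mode and its bath [17], where

$$
\dot b=-\frac{\Gamma}{2}b-\sqrt\Gamma\,b_{in},\qquad b_{out}=b_{in}+\sqrt\Gamma\,b. \tag{3}
$$

The bath has occupation $\bar n$, and we set $\nu=2\bar n+1$. The only nonzero quadrature commutator is $[X(s),P(s')]=ie^{-\Gamma|s-s'|/2}$.

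The emitter is excited at $t=0$ and decays into a Markovian continuum. It exerts a force until it emits, and it is never excited again. A state $|\Psi\rangle$ of the remaining systems therefore evolves into

$$
\int_0^\infty dt\,\sqrt\kappa\,e^{-\kappa t/2}\,|t\rangle\otimes W_t|\Psi\rangle,\qquad W_t=\mathcal T\exp\Big[-i\int_0^tg_{om}(s)Q(s)\,ds\Big], \tag{4}
$$

where $|t\rangle$ is a photon emitted at time $t$.

For numerical values we use the rates of Ref. [5]: $\omega_m/2\pi=5$ GHz, $\kappa/2\pi=40$ MHz, $\Gamma/2\pi=10$ kHz and $g/2\pi\le100$ MHz. At 50 mK, $\nu\le1.017$.

## 3 Coupling Strength

### 3.1 Electromechanical Coupling

The resonant interaction $\hbar g_{em}(bc^\dagger+b^\dagger c)$ exchanges the membrane mode with the LC mode $c$ in a time $\pi/2g_{em}$. This is 1.7 ns for the value $g_{em}/2\pi=150$ MHz of Ref. [5]. We allow a time $\tau$ for each exchange and assume that the circuit is detuned in between.

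As in that work, the two modes have equal damping and temperature. The exchange then commutes with the damping. Equation (3) thus describes whichever mode holds the state, and it accounts for the loss during both exchanges.

### 3.2 Optomechanical Coupling

The modulation should produce a field gradient with no field at the equilibrium position of the emitter, as in near-field gates for trapped ions [18]. Consider two electrodes at a distance $\ell$ above and below the membrane, both at potential $V(t)$ relative to its graphene layer. The emitter sits on the symmetry plane, in a small hole in the graphene.

For a displacement $x$, the fields on the two sides are $V/(\ell+x)$ and $-V/(\ell-x)$. The normal field in a small aperture is their mean [19], approximately $-Vx/\ell^2$. For a Stark dipole $\mu$ and a zero-point amplitude $x_{zpf}$, this gives the estimate

$$
|g_{om}(t)|\simeq\frac{\mu x_{zpf}}{\hbar\ell^2}\,|V(t)|. \tag{5}
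$$

This is the same coupling per volt as in Ref. [5], so amplitudes of a few volts are needed. We assume that the emitter is shielded from the dc gate, and we neglect the much weaker strain coupling.

The electrodes also shift the mechanical frequency by up to $2\epsilon_0A\ell\hbar g^2/\mu^2$, where $A$ is their area. This is about $2\pi\times10$ MHz for $A=(20\text{ nm})^2$, $\ell=10$ nm, $\mu=43$ meV/(V/nm) and $g/2\pi=100$ MHz. The shift must be compensated, for example through the dc gate, and electrode heating must be controlled. We have not designed these parts of the device. The results below are statements about the model of Section 2.

## 4 High-Speed Transfer of Several Qubits

### 4.1 Scheme

Define

$$
y(t)=1-e^{-\kappa t},\qquad U=\frac{g}{\sqrt2\,\kappa},\qquad x_j=\frac{2\pi j}{U}. \tag{6}
$$

The protocol has four steps.

1. At time $t_i=-\tau$, displace the LC mode by $e^{-ix_jP}$. Then move its state into the membrane.
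2. At $t=0$, excite the emitter and apply the coupling
$$
g_{om}(t)=g\,e^{-\kappa t}\cos\omega_mt\quad(0\le t\le T),\qquad g_{om}(t)=0\quad(t>T). \tag{7}
$$
3. Move the state back to the LC mode. At $t_f=T+\tau$, undo the displacement with $\exp(ix_je^{\Gamma T_s/2}P)$, where $T_s=T+2\tau$.
4. Measure the register in the Fourier basis.

To see why this works, first neglect damping and the terms at $2\omega_m$, and let $T\to\infty$. Then $W_t=e^{-iUy(t)X}$. A membrane with $X=x_j$ therefore produces a photon in the mode

$$
f_j(t)=\sqrt\kappa\,e^{-\kappa t/2}\,e^{-2\pi ijy(t)}. \tag{8}
$$

Because $dy=\kappa e^{-\kappa t}dt$, these modes are exactly orthogonal:

$$
\int_0^\infty f_j^*f_k\,dt=\int_0^1e^{2\pi i(j-k)y}\,dy=\delta_{jk}. \tag{9}
$$

A constant envelope would instead give Lorentzian lines, which overlap at every finite separation.

After step 3, the register and the photon are in the state $\sum_jc_j|j\rangle|f_j\rangle$. Stopping here gives a $d$-dimensional microwave–optical entangled pair. Step 4 leaves the photon in $\sum_jc_j|f_j\rangle$, up to known phases on the modes. These phases can be corrected with linear optics or tracked in software, so the photon need not wait for the measurement.

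### 4.2 Fidelity

We use the entanglement fidelity $F$. It is the overlap with the ideal output when the register starts maximally entangled with a reference, and it tests phases as well as populations. In the full model, the target modes are those of Eq. (8) multiplied by a common known phase $e^{i\varphi(t)}$, which preserves Eq. (9).

**Result 1.** *Let $\kappa T\ge2$, $\Gamma\le\kappa/100$ and $\Gamma T_s\le1$. Let the LC mode start with zero mean and uncorrelated quadratures, with variances $\sigma_X^2$ and $\sigma_P^2\ge\nu/2$. Then $F\ge1-\varepsilon_1-\varepsilon_2$, where*

$$
\varepsilon_1=\frac{\pi^2(d^2-1)}{3}\left[\frac{\nu\kappa^2}{g^2}\left(e^{\Gamma T_s}-1\right)+(q+r)^2\right], \tag{10}
$$

$$
\varepsilon_2=\frac{g^2}{2\kappa^2}\left(\frac1{\sqrt{12}}+r\right)^2\left(\sigma_X^2+\frac{\nu\Gamma T_s}{2}\right)+\frac{g^2\sigma_P^2}{16\,\omega_m^2}, \tag{11}
$$

*with $q=e^{-3\kappa T/2}/\sqrt3$ and $r=0.3\,\kappa/\omega_m+(\Gamma T_s)^2$. The bound has two variants:*

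*(a) If only light emitted before a time $t_0$ is used, subtract $2e^{-\kappa t_0}$.*

*(b) One may set $q=0$ and subtract $4e^{-\kappa T}$.*

The proof is in Appendix A. The error $\varepsilon_1$ comes mainly from the bath learning the value of $j$. The error $\varepsilon_2$ comes mainly from the membrane recording the emission time. It is reduced by squeezing and does not depend on $d$.

Table 1 evaluates the bound. The mode is a thermal state squeezed by $S$ decibels, so $\sigma_{X,P}^2=\frac\nu2\,10^{\mp S/10}$.

**Table 1.** Bounds for $T=15$ ns, $\tau=2$ ns and $t_0=38$ ns, which is 40 ns after the start. Errors are rounded up and fidelities down.

| Qubits per photon | Squeezing (dB) | $g/2\pi$ (MHz) | $\varepsilon_1$ | $\varepsilon_2$ | $F\ge$ |
|---|---|---|---|---|---|
| 1 | 0 | 35 | 0.0159 | 0.0166 | 0.967 |
| 1 | 10 | 60 | 0.0056 | 0.0050 | 0.989 |
| 1 | 15 | 80 | 0.0032 | 0.0031 | 0.993 |
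| 2 | 10 | 100 | 0.0106 | 0.0138 | 0.975 |
| 2 | 15 | 100 | 0.0106 | 0.0049 | 0.984 |
| 3 | 15 | 100 | 0.0444 | 0.0049 | 0.950 |

Even without squeezing, the bound exceeds the fidelity of about 0.96 found in Ref. [5], in one fifth of the time. Neither time includes preparation of the microwave state or reset of the processor.

Conditional displacements and 11 dB of intracavity squeezing have been demonstrated [20], although much more slowly than assumed here. Slower operations lengthen the storage time. For $\tau=50$ ns, the third row becomes $F\ge0.977$.

### 4.3 Dark Counts and Photon Loss

No laser is present after the $\pi$ pulse, so Eq. (4) contains exactly one photon. A pulse of finite length $t_p$ gives an extra photon with probability at most $\kappa t_p$, which is about $2.5\times10^{-4}$ for 1 ps. Thermal phonons cannot create optical photons. They enter only through $\nu$.

Let $\eta$ be the probability that the decay delivers a photon to the receiver. It includes nonradiative decay, collection and transmission. If $\eta$ is flat across the photon bandwidth, each $|t\rangle$ in Eq. (4) becomes

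$$
|t\rangle\otimes\left(\sqrt\eta\,|\text{arrived}\rangle+\sqrt{1-\eta}\,|\text{lost}\rangle\right). \tag{12}
$$

The second factor is independent of everything else. Loss is therefore an erasure, and Result 1 holds for the arriving photons at every $\eta>0$. In the vacuum/one-photon encoding of Ref. [5], loss is not flagged, and it alone lowers the entanglement fidelity to $(1+\sqrt\eta)^2/4$.

The scheme also outperforms any converter that sends each stored microwave state into a single optical mode. Even without noise, such a converter distributes at most $-\log_2(1-\eta)$ ebits per conversion [21]. For $d=8$ and $F\ge0.95$, twirling and the hashing inequality [22] give at least

$$
\eta\left[3-h_2(0.05)-0.05\log_263\right]>2.41\,\eta \tag{13}
$$

ebits per conversion, where $h_2$ is the binary entropy. This is larger for all $0<\eta\le0.65$. The gain is possible because one microwave mode is mapped onto eight temporal modes that share one photon.

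### 4.4 Limits on Speed and Dimension

The emission rate of a two-level emitter is $\kappa$ times its excited population. Under any drive, the probability that it has not yet emitted is therefore at least $e^{-\kappa t}$. Our protocol attains this limit.

The cooperativity limits the dimension. Consider any protocol that excites the emitter once and uses a fixed waveform with $|g_{om}(t)|\le g$. Suppose the waveform vanishes outside $K$ time windows of total length $T$, and the mode obeys Eqs. (2) and (3) inside them. Outside the windows, the processor may apply any operation to the mode and to noiseless ancillas, with no limit on energy. Afterwards, any local operations and two-way classical communication are allowed between the processor and the holder of the photon.

**Result 2.** *At any temperature, every such protocol satisfies*

$$
dF\le\pi\sqrt{(2K+\Gamma T)\,C+\tfrac14}. \tag{14}
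$$

The proof is in Appendix B. For one window shorter than the phonon lifetime, it gives $d=O(\sqrt C)$ at fixed fidelity.

Our protocol reaches this scaling. Fix an error $0<\delta<1$ and the values of $g/\kappa$, $\kappa\tau$ and $\nu$. Let $\Gamma\to0$, with $\omega_m/\kappa$ of order $\sqrt C$ or larger, as it is for the rates above. Use variant (b) with $\kappa T=\ln(16/\delta)$, so that $4e^{-\kappa T}=\delta/4$. A fixed amount of squeezing makes $\varepsilon_2\le\delta/4$ for large $C$. Since $r^2=O(1/C)$, we have $\varepsilon_1=O(d^2/C)$. Hence $F\ge1-\delta$ for $d$ up to a constant times $\sqrt C$.

In this regime, the largest number of qubits that one loading of the resonator can put on one photon is therefore

$$
\log_2d_{\max}=\tfrac12\log_2C+O(1). \tag{15}
$$

We have not determined the additive constant. At $C=2.5\times10^4$ and $F=0.95$, we achieve three qubits, while Eq. (14) excludes ten.

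## 5 Conclusion

A decaying ac bias lets a two-level emitter in a 2D resonator write a multi-level microwave state onto one spontaneously emitted photon. This removes the pump scattering that limited the original transducer, and it makes optical loss detectable. Within the stated model, one qubit is transferred with fidelity at least 0.993, or three with fidelity at least 0.950, in 40 ns. The number of qubits per photon grows as $\frac12\log_2C$, which is optimal for a single loading of the resonator. The main experimental tasks are a clean GHz field gradient and fast conditional displacements.

## Appendix A: Dynamics under the modulated bias

**Exact evolution.** The commutators of $Q$ at different times are numbers. Up to a known phase that depends only on $t$, we therefore have

$$
W_t=e^{-i\Phi_t},\qquad\Phi_t=\int_0^tg_{om}(s)Q(s)\,ds. \tag{A1}
$$

Let $t_*=\min(t,T)$ and

$$
\zeta(s)=\frac{U\kappa\,e^{(2i\omega_m-\kappa)s}}{2i\omega_m-\kappa},\qquad|\zeta(s)|\le\frac{U\kappa}{2\omega_m}e^{-\kappa s}. \tag{A2}
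$$

Define $u(t)=Uy(t_*)+\mathrm{Re}\,[\zeta(t_*)-\zeta(0)]$ and $v(t)=\mathrm{Im}\,\zeta(t_*)$. Equation (7) gives $\Phi_t=\Phi_t^X+\Phi_t^P$, with

$$
\Phi_t^X=\int_0^{t_*}\dot u\,X\,ds,\qquad\Phi_t^P=\int_0^{t_*}\dot v\,P\,ds. \tag{A3}
$$

Note that $\dot u=U\kappa e^{-\kappa s}(1+\cos2\omega_ms)\ge0$ for $s<T$.

For register value $j$ and emission time $t$, steps 1–3 act on the mode and its bath as

$$
G_{jt}=\exp\!\big[ix_je^{\Gamma T_s/2}P(t_f)\big]\,W_t\,e^{-ix_jP(t_i)}. \tag{A4}
$$

Put $N=P(t_i)-e^{\Gamma T_s/2}P(t_f)$. By Eq. (3), $N$ contains only bath operators. It has zero mean and

$$
\langle N^2\rangle=\frac\nu2\left(e^{\Gamma T_s}-1\right). \tag{A5}
$$

With $u_\pm(t)=\int_0^{t_*}\dot u\,e^{\pm\Gamma(s-t_i)/2}ds$, the commutators are $[P(t_i),\Phi_t]=-iu_-$ and $[N,\Phi_t]=i(u_+-u_-)$. Moving the first displacement through $W_t$ gives $G_{jt}=e^{-ix_ju_-}e^{-ix_jN}W_t$.

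Let $R$ be a Hermitian linear combination of quadratures, independent of $j$ and $t$, to be chosen below. The Baker–Campbell–Hausdorff formula gives

$$
e^{iR}G_{jt}=e^{i\varphi(t)+i\vartheta_j}\,e^{-2\pi ijy(t)}\,e^{-iZ_{jt}}, \tag{A6}
$$

where

$$
Z_{jt}=x_j[N+m(t)]+\Phi_t-R,\qquad m=\frac{u_++u_-}{2}-Uy+\mathrm{Re}\,\zeta(0). \tag{A7}
$$

The phase $\varphi(t)$ collects the phase in Eq. (A1) and the commutator $[R,\Phi_t]$. The phase $\vartheta_j$ collects $x_j[R,N]$ and $x_j\mathrm{Re}\,\zeta(0)$, and it is corrected together with the phases from step 4.

**Reduction to a variance.** Let $\mathbb E$ be the average over uniform $j$ and over $t$ with density $\kappa e^{-\kappa t}$. Write $\|A\|^2=\mathbb E\langle A^2\rangle$, and let $|\chi\rangle$ purify the initial state of the mode and bath.

Projecting the state after step 3 onto the ideal state of reference, register and photon leaves the vector

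$$
|\xi\rangle=e^{-iR}\,\mathbb E\,e^{-iZ_{jt}}|\chi\rangle .
$$

Step 4 with its correction is a channel that maps this ideal state to the ideal output. It cannot lower the fidelity, so $F\ge\langle\xi|\xi\rangle$. Hence

$$
\sqrt F\ge\mathrm{Re}\langle\chi|e^{iR}|\xi\rangle=\mathbb E\langle\cos Z_{jt}\rangle\ge1-\tfrac12\|Z\|^2, \tag{A8}
$$

which implies $F\ge1-\|Z\|^2$.

We have $\mathbb Ex_j=0$ and $\mathbb Ex_j^2=\pi^2(d^2-1)/3U^2$. The symmetrized $X$–$P$ correlations vanish. Writing $R=R^X+R^P$, we obtain

$$
\|Z\|^2=\frac{\pi^2(d^2-1)}{3U^2}\left(\langle N^2\rangle+\|m\|^2\right)+\|\Phi^X-R^X\|^2+\|\Phi^P-R^P\|^2. \tag{A9}
$$

**The first term.** The variable $y$ is uniform on $[0,1]$, so $\|y(t)-y(t_*)\|=q$. For $\kappa T\ge2$,

$$
\|e^{-\kappa t_*}\|^2=\frac{1+2e^{-3\kappa T}}{3}\le0.58^2. \tag{A10}
$$

Thus $\|\mathrm{Re}\,\zeta(t_*)\|\le0.3\,U\kappa/\omega_m$. Since $u\le2U$ and $\Gamma T_s\le1$,

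$$
0\le\frac{u_++u_-}{2}-u\le2U\left[\cosh\frac{\Gamma T_s}{2}-1\right]\le U(\Gamma T_s)^2. \tag{A11}
$$

The triangle inequality gives $\|m\|\le U(q+r)$. With Eq. (A5), the first term of Eq. (A9) is at most $\varepsilon_1$.

**The second term.** Choose $R^X=\mathbb E\,\Phi_t^X$. At all relevant times, $\langle X^2\rangle\le\bar\sigma^2\equiv\sigma_X^2+\nu\Gamma T_s/2$. Because $\dot u\ge0$,

$$
\langle(\Phi_t^X-\Phi_{t'}^X)^2\rangle\le\bar\sigma^2\,[u(t)-u(t')]^2. \tag{A12}
$$

Averaging over independent $t$ and $t'$, and using $\mathrm{Var}\,y(t_*)\le1/12$, gives

$$
\|\Phi^X-R^X\|^2\le\bar\sigma^2\,\mathrm{Var}\,u\le\bar\sigma^2U^2\left(\frac1{\sqrt{12}}+r\right)^2. \tag{A13}
$$

**The third term.** Choose $R^P=-v(0)P(0)$. Integration by parts with Eq. (3) gives

$$
\Phi_t^P-R^P=v(t_*)P(t_*)+\frac\Gamma2\int_0^{t_*}vP\,ds+\sqrt\Gamma\int_0^{t_*}vP_{in}\,ds. \tag{A14}
$$

Since $\sigma_P^2\ge\nu/2$, we have $\langle P^2\rangle\le\sigma_P^2$ at all times. Equations (A2) and (A10) then give

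$$
\|\Phi^P-R^P\|\le\frac{U\kappa\sigma_P}{2\omega_m}\left(0.58+\frac{\Gamma}{2\kappa}+\sqrt{\frac{\Gamma}{2\kappa}}\right)\le\frac{g\sigma_P}{4\omega_m}, \tag{A15}
$$

where the last step uses $\Gamma\le\kappa/100$. The last two terms of Eq. (A9) thus sum to at most $\varepsilon_2$. This proves the main bound.

**The variants.** Removing the emission times $t>t_0$ changes $|\xi\rangle$ by a vector of norm at most $e^{-\kappa t_0}$, which gives (a).

For (b), use $\cos Z\ge-1$ for $t>T$ in Eq. (A8). This costs $2e^{-\kappa T}$ in $\sqrt F$. For $t\le T$ we have $y(t)=y(t_*)$, so $q$ drops out. This completes the proof of Result 1.

**Other perturbations.** A reproducible classical force or Stark shift changes only $\varphi$ and $\vartheta_j$. Pure dephasing of the emitter at rate $\gamma_\phi$ adds an independent phase to $\Phi_t$, with increment variance $2\gamma_\phi|t-t'|$. Since $\mathbb E|t-t'|=1/\kappa$, the averaging used in Eq. (A13) adds $\gamma_\phi/\kappa$ to the error bound.

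## Appendix B: Bound on the dimension carried by one photon

We reproduce the protocol by local operations and classical communication (LOCC) acting on a fixed shared state, and then bound the entanglement of that state. This strategy is standard for quantum channels [21]. Replacing a noisy force by measurement and feed-forward follows the idea of Ref. [23].

**The shared state.** Consider window $k$, of length $T_k$. Measure time from its start and put $\lambda=e^{-\Gamma T_k}$. Add an auxiliary vacuum mode $\tilde b$, and define

$$
B=\frac{\sqrt\Gamma}{1-\lambda}\int_0^{T_k}e^{-\Gamma s/2}\,b_{out}(s)\,ds,\qquad M=B+\frac{\tilde b^\dagger}{\sqrt{1-\lambda}}. \tag{B1}
$$

Since $[B,B^\dagger]=1/(1-\lambda)$, we have $[M,M^\dagger]=0$. The operator $M$ can therefore be measured, and it acts only on the outgoing bath field and on $\tilde b$.

The coefficient of $b(0)$ in $B$ is one. Hence $w(s)=b(s)-e^{-\Gamma s/2}B$ contains only $b_{in}$. The commutator $[b(s),b_{out}^\dagger(s')]$ equals $\sqrt\Gamma e^{-\Gamma(s'-s)/2}$ for $s'>s$ and vanishes for $s'<s$. It follows that

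$$
[b(s),B^\dagger]=\frac{e^{\Gamma s/2}(e^{-\Gamma s}-\lambda)}{1-\lambda},\qquad[w(s),w^\dagger(s)]=\frac{1+\lambda-e^{-\Gamma s}}{1-\lambda}. \tag{B2}
$$

Now split $Q=Q_{out}+Q_{in}$, with

$$
Q_{out}=e^{-\Gamma s/2}Me^{-i\omega_ms}+\text{H.c.},\qquad Q_{in}=\left[w(s)-\frac{e^{-\Gamma s/2}\,\tilde b^\dagger}{\sqrt{1-\lambda}}\right]e^{-i\omega_ms}+\text{H.c.} \tag{B3}
$$

In any coherent state of $b_{in}$ and $\tilde b$,

$$
\mathrm{Var}\,Q_{in}=[w,w^\dagger]+\frac{e^{-\Gamma s}}{1-\lambda}=\coth\frac{\Gamma T_k}{2}. \tag{B4}
$$

Up to a phase that depends only on $t$, the contribution of this window to $W_t$ is

$$
\exp\Big(-i\int g_{om}Q_{out}\,ds\Big)\exp\Big(-i\int g_{om}Q_{in}\,ds\Big), \tag{B5}
$$

where the integrals run over the part of the window before $t$.

The right factor displaces the incoming bath field and $\tilde b$. It does not act on the initial state of the resonator. The left factor is a function of $M$, which acts on discarded systems. It can therefore be replaced by a measurement of $M$, followed by a known $t$-dependent phase on the photon.

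At zero temperature, the whole protocol is thus reproduced by LOCC from the state

$$
|\Omega\rangle=\int_0^\infty dt\,\sqrt\kappa\,e^{-\kappa t/2}|t\rangle|A_t\rangle=\int_0^1dy\,|y\rangle|A_y\rangle. \tag{B6}
$$

Here $|A_t\rangle$ is the coherent state created by the right factors of all windows. The processor holds it and feeds it to the resonator in place of the bath.

A thermal bath is a random coherent displacement of the vacuum. The processor can sample and apply this displacement itself. Commuting it through the right factors adds another known phase on the photon, so the same $|\Omega\rangle$ suffices at every temperature.

**Its entanglement.** Let $\rho$ be the reduced state of the photon in $|\Omega\rangle$. The trace norm of the partial transpose equals $(\mathrm{Tr}\sqrt\rho)^2$ for a pure state and cannot increase under LOCC. It is at least $dF$ for any state whose overlap with a $d$-dimensional maximally entangled state is $F$ [24]. Therefore

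$$
dF\le(\mathrm{Tr}\sqrt\rho)^2. \tag{B7}
$$

A local phase on the photon lets us choose $\langle A_t|\partial_tA_t\rangle=0$. By Eq. (B4), $\langle\partial_tA|\partial_tA\rangle$ then equals $g_{om}^2\coth(\Gamma T_k/2)$ in window $k$ and vanishes outside the windows.

Expand $|A_y\rangle=\sum_{n\ge0}L_n(y)|a_n\rangle$ in the orthonormal Legendre polynomials on $[0,1]$. The numbers $p_n=\langle a_n|a_n\rangle$ are the diagonal elements of $\rho$ in this basis. Legendre's equation is $-[y(1-y)L_n']'=n(n+1)L_n$. With $dy=\kappa(1-y)\,dt$, it gives

$$
\sum_nn(n+1)p_n\le\int_0^1y(1-y)\langle\partial_yA|\partial_yA\rangle\,dy=\frac1\kappa\int_0^\infty y\,\langle\partial_tA|\partial_tA\rangle\,dt. \tag{B8}
$$

Using $y\le1$ and $\coth x\le1+1/x$, the right side is at most

$$
\frac{g^2}{\kappa}\sum_kT_k\coth\frac{\Gamma T_k}{2}\le(2K+\Gamma T)\,C. \tag{B9}
$$

Put $a^2=(2K+\Gamma T)C+\frac14$, so that $\sum_np_n(n+\frac12)^2\le a^2$. Concavity of the square root gives $\mathrm{Tr}\sqrt\rho\le\sum_n\sqrt{p_n}$. By the Cauchy–Schwarz inequality,

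$$
\Big(\sum_n\sqrt{p_n}\Big)^2\le\sum_np_n\Big[a^2+(n+\tfrac12)^2\Big]\;\sum_n\frac{1}{a^2+(n+\frac12)^2}\le2a^2\,\frac{\pi\tanh\pi a}{2a}\le\pi a. \tag{B10}
$$

Together with Eq. (B7), this proves Result 2.
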